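\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\CFK}{\mathit{CFK}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short classification of knot Floer complexes of width two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Popovi\'c's classification of the knot Floer complexes $\CFK_{\F[U,V]}(K)$ of width $2$. One vanishing lemma identifies the local systems and splits them off over $\F[U,V]$. The classification of complexes over $\F[U,V]/(UV)$ is not used.
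\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology \cite{OS,Ras} assigns to a knot $K\subset S^3$ a chain complex $\CFK_{\F[U,V]}(K)$ with a bigrading $(\gr_U,\gr_V)$, well defined up to chain homotopy equivalence. The generators of a minimal model lie on the \emph{diagonals} on which $\delta=\frac12(\gr_U+\gr_V)$ is constant, and the number of consecutive diagonals needed to hold them is the \emph{width} $w(K)$. Petkova \cite{Pet} showed that a knot of width $1$ has one staircase and some squares as its complex. We reprove the corresponding theorem for width $2$, which is due to Popovi\'c.

\begin{theorem}[{\cite[Theorem 1.1]{Pop}}]\label{thm:main}
If $w(K)\le 2$, then
\[
\CFK_{\F[U,V]}(K)\simeq X\oplus L_1\oplus\dots\oplus L_k,
\]
where $X$ has width at most $2$ and reduces modulo $UV$ to a standard complex (Def.~\ref{def:standard}), and each $L_j$ is, up to a grading shift, one of the trivial local systems
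\begin{center}
\begin{tikzpicture}[scale=0.6,thick]
\draw (0,0)--(0,1)--(2,1)--(2,2)--(1,2)--(1,0)--cycle;
\draw (1,2)--(0,1) (2,1)--(1,0);
\foreach \p in {(0,0),(0,1),(2,1),(2,2),(1,2),(1,0)} \fill \p circle (3pt);
\node at (1,-0.7) {$K_0$};
\begin{scope}[xshift=3.5cm]
\draw (0,0) rectangle (1,1);
\foreach \p in {(0,0),(0,1),(1,1),(1,0)} \fill \p circle (3pt);
\node at (0.5,-0.7) {$K_1$};
\end{scope}
\begin{scope}[xshift=6cm]
\draw (0,0) rectangle (1,2);
\foreach \p in {(0,0),(0,2),(1,2),(1,0)} \fill \p circle (3pt);
\node at (0.5,-0.7) {$K_2$};
\end{scope}
\begin{scope}[xshift=8.5cm]
\draw (0,0)--(2,0)--(2,1)--(1,1)--(1,2)--(0,2)--cycle;
\draw (1,1)--(0,0);
\foreach \p in {(0,0),(2,0),(2,1),(1,1),(1,2),(0,2)} \fill \p circle (3pt);
\node at (1,-0.7) {$K_3$};
\end{scope}
\begin{scope}[xshift=12cm]
\draw (2,0)--(2,2)--(1,2)--(1,3)--(0,3)--(0,1)--(1,1)--(1,0)--cycle;
\draw (2,2)--(1,1) (1,2)--(0,1);
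\foreach \p in {(2,0),(2,2),(1,2),(1,3),(0,3),(0,1),(1,1),(1,0)} \fill \p circle (3pt);
\node at (1,-0.7) {$K_4$};
\end{scope}
\node at (15.5,1) {$\cdots$};
\end{tikzpicture}
\end{center}
or one of their reflections (Section~\ref{sec:names}). The summands are unique up to isomorphism and order.
\end{theorem}

Each summand has a basis in which a generator meets at most one horizontal and at most one vertical arrow. Montesinos knots have width at most $2$ by \cite[Corollary 1.3]{SS}, so we also recover the application given in \cite{Pop}.

\begin{corollary}
If $w(K)\le2$, and in particular if $K$ is a Montesinos knot, then a minimal model of $\CFK_{\F[U,V]}(K)$ has a basis that is both horizontally and vertically simplified.
\end{corollary}

The proof in \cite{Pop} has three stages. It starts from the classification of all complexes over $\cR=\F[U,V]/(UV)$ in \cite{PopLink}. It then follows a local system arrow by arrow to determine its shape. Finally, for each shape, it removes the diagonal arrows to other summands by successive changes of basis.

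We replace the last two case analyses by one fact: a torsion complex has no homology below its lowest diagonal (Lemma~\ref{lem:vanishing}). Applied to complexes of homomorphisms, this shows that an indecomposable torsion complex of width $2$ is determined by its lower diagonal, which is a zigzag. This produces the list above, and nontrivial local systems never have to be considered. The same fact removes all the unwanted diagonal arrows at once.

In place of \cite{PopLink} we need only that a standard complex splits off over $\cR$, with no information about the shape of its complement. This is a theorem of Dai, Hom, Stoffregen and Truong \cite{DHST}, which Lipshitz \cite{Lip} recently rederived from a classification theorem of Bondarenko. We prove it directly in Section~\ref{sec:standard}, which a reader who accepts it can skip. The algebra we take for granted is the normal form for complexes over $\F[U]$, the Fitting and Krull--Schmidt theorems, and Gabriel's theorem in type $A$.

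Several ingredients are familiar. Lemma~\ref{lem:vanishing} is a version for complexes of the relation between the regularity of a finite length module and its top degree \cite[Chapter 4]{Eis}. Viewing each diagonal as a module over an exterior algebra is the idea of the Bernstein--Gelfand--Gelfand correspondence \cite{EFS}. Our treatment of width $1$ is the usual one, and it is written out for thin knots by Wells \cite[Theorem 4.9]{Wel}. The removal of diagonal arrows from a square also appears in \cite[Section 12]{Han}. Section~\ref{sec:standard} combines the numerical invariants of \cite{DHST} with the filtration method of Gelfand--Ponomarev and Ringel \cite{GP,Rin}.

\section{Background}

Let $\F=\Z/2\Z$. A \emph{complex} is a finitely generated free bigraded chain complex $C$ over $\F[U,V]$ or $\cR$, with $\gr_U\equiv\gr_V \pmod 2$ and
\[
\gr(U)=(-2,0),\qquad \gr(V)=(0,-2),\qquad \gr(\partial)=(-1,-1).
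\]
Thus $U$, $V$ and $\partial$ each lower $\delta$ by one. \emph{Generators} are the elements of a homogeneous basis, and maps preserve the bigrading unless another degree is specified. A term $U^aV^by$ of $\partial x$ is an \emph{arrow} from $x$ to $y$. It is horizontal if $b=0$, vertical if $a=0$, and diagonal otherwise.

Arrows with $a=b=0$ can be cancelled up to homotopy equivalence, so we always assume that $\partial C\subset(U,V)C$. Write $\widehat C=C/(U,V)C$. By Nakayama's lemma, a map that induces an isomorphism $\widehat C\to\widehat{C'}$ is an isomorphism. In particular, homotopy equivalences are isomorphisms.

Summands of complexes are complexes, and endomorphism rings are finite dimensional. Hence an endomorphism of an indecomposable complex is nilpotent or invertible (Fitting), and every complex is a sum of indecomposable ones, uniquely up to isomorphism and order (Krull--Schmidt).

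The complex $C/V$ over $\F[U]$ has a \emph{simplified basis}. This consists of pairs $y,z$ with $\partial y=U^kz$ and $k\ge1$, together with some unpaired cycles. The number of unpaired cycles is the rank of $H_*(C/V)$, and it has the same parity as the rank of $C$. The same holds for $C/U$.

\begin{definition}
A complex $C$ is \emph{torsion} if $H_*(C/V)$ and $H_*(C/U)$ both have rank $0$. It is \emph{knot-like} if both have rank $1$.
\end{definition}

Both properties depend only on $C/UV$, and knot Floer complexes are knot-like \cite[Section 2]{DHST}. By parity, in any direct sum decomposition of a knot-like complex one summand is knot-like and the others are torsion.

\begin{definition}\label{def:standard}
For nonzero integers $a_1,\dots,a_{2n}$, with $n\ge0$, the \emph{standard complex} $C(a_1,\dots,a_{2n})$ over $\cR$ has generators $x_0,\dots,x_{2n}$ and one arrow of length $|a_i|$ between $x_{i-1}$ and $x_i$ for each $i$. This arrow is horizontal for odd $i$ and vertical for even $i$. It points to $x_{i-1}$ if $a_i>0$ and to $x_i$ if $a_i<0$.
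\end{definition}

We allow any grading shift. For the standard summand of a knot, the usual normalization $\gr_U(x_0)=0$ holds automatically.

\begin{theorem}[{\cite[Section 6]{DHST}}]\label{thm:standard}
A knot-like complex $C$ over $\cR$ is isomorphic to $C(a_1,\dots,a_{2n})\oplus T$ with $T$ torsion. The sequence $a_1,\dots,a_{2n}$ is determined by $C$.
\end{theorem}

The proof is in Section~\ref{sec:standard}. Until then, complexes are over $\F[U,V]$ unless stated otherwise.

\section{Preliminary observations}

\begin{observation}\label{obs:diagonals}
An arrow labelled $U^aV^b$ raises $\delta$ by $a+b-1$. Suppose that the generators of $C$ lie on the diagonals $\delta=d$ and $\delta=d+1$. Then the elements with $\delta=d+1$ generate a subcomplex $C^+$, and both $C^+$ and $C^-=C/C^+$ have width at most $1$. Every diagonal arrow runs from the lower diagonal to the upper one.
\end{observation}

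Let $H_j$ denote the part of the homology with $\delta=j$. The next lemma and its corollary need no bound on the width.

\begin{lemma}\label{lem:vanishing}
If $D$ is a torsion complex whose generators have $\delta\ge0$, then $H_j(D)=0$ for all $j<0$.
\end{lemma}

\begin{proof}
A pair $\partial y=U^kz$ in a simplified basis contributes the classes $z,Uz,\dots,U^{k-1}z$ to $H_*(D/V)$. The lowest of these has $\delta=\delta(y)\ge0$. There are no unpaired cycles, so $H_j(D/V)=0$ for $j<0$. The exact sequence
\[
H_j(D/V)\longrightarrow H_j(D)\xrightarrow{\ V\ }H_{j-1}(D)\longrightarrow H_{j-1}(D/V)
\]
shows that $V\colon H_j(D)\to H_{j-1}(D)$ is bijective for $j<0$. By symmetry, so is $U$. Then $V^{-1}U$ is an automorphism of bidegree $(-2,2)$ of the finite dimensional space $H_j(D)$, which must therefore be zero.
\end{proof}

\begin{corollary}\label{cor:null}
Let $P$ and $Q$ be complexes, at least one of them torsion, with $\delta(x)\le\delta(y)$ for all generators $x$ of $P$ and $y$ of $Q$. Then every chain map $P\to Q$ of bidegree $(-1,-1)$ equals $\partial h+h\partial$ for a grading preserving module map $h$.
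\end{corollary}

\begin{proof}
The generators of $D=\Hom(P,Q)$ have $\delta\ge0$. A power of $U$ is null-homotopic on $P/V$ or on $Q/V$, and hence on $D/V=\Hom(P/V,Q/V)$. The same holds with $U$ and $V$ exchanged, so $D$ is torsion. The given map is a cycle of $D$ with $\delta=-1$, so it is a boundary by Lemma~\ref{lem:vanishing}.
\end{proof}

\section{Complexes of low width}

\subsection{Names of the summands}\label{sec:names}
We give formulas for the complexes drawn in Theorem~\ref{thm:main}. All of them are considered up to a grading shift.

For integers $l\le m$, the \emph{zigzag} $Z_{l,m}$ has generators $x_l,\dots,x_m$ and differential
\[
\partial x_i=Ux_{i+1}+Vx_{i-1}\quad(i\text{ odd}),\qquad \partial x_i=0\quad(i\text{ even}),
\]
where terms with index outside $[l,m]$ are omitted. It is not torsion, because $x_l$ lacks a horizontal or a vertical arrow. It is indecomposable, because its generators lie on one diagonal, have distinct bigradings and are connected by arrows.

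The \emph{square} $K_1$ has generators $a,b,c,e$ with $\partial a=Ub+Vc$, $\partial b=Ve$, $\partial c=Ue$ and $\partial e=0$. The \emph{special shape} $K_0$ is given by
\begin{gather*}
\partial x_1=Ux_2+Vx_0,\qquad \partial x_0=U^2y_2+UVy_0,\qquad \partial x_2=V^2y_0+UVy_2,\\
\partial y_0=Uy_1,\qquad \partial y_2=Vy_1,\qquad \partial y_1=0.
\end{gather*}

For the remaining shapes, put $l'=l+2(-1)^l$ and $m'=m-2(-1)^m$, and suppose that $l\le m$ and $l'\le m'$. Take $Z_{l,m}$ with generators $x_i$, and $Z_{l',m'}$ with generators $y_j$. To form $L_{l,m}$, add
\begin{itemize}
\item an arrow $x_i\to UVy_i$ whenever both generators exist, and
\item arrows $x_l\to y_{l'}$ and $x_m\to y_{m'}$, labelled $U^2$ if the index increases and $V^2$ if it decreases.
\end{itemize}
The bigrading is $\gr(x_i)=(i,-i)$ and $\gr(y_j)=(1+j,1-j)$.

To see that $\partial^2=0$, note that a path of two arrows runs from some $x_i$ with $i$ odd to $y_{i\pm1}$. If $y_{i+1}$ exists, there are exactly two such paths from $x_i$ to it. One passes through $x_{i+1}$, or through $y_{i+2}$ if $i=m$. The other passes through $y_i$, or through $x_{i-1}$ if $i+1=l'$. The case of $y_{i-1}$ is symmetric.

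For even $n\ge2$, the complex $K_n$ is $L_{1,n}$ and its reflection is $L_{0,n-1}$. For odd $n\ge3$, the complex $K_n$ is $L_{0,n+1}$ and its reflection is $L_{1,n-2}$. After an even shift of the indices, these are all the $L_{l,m}$. We call $K_0$, $K_1$ and the $L_{l,m}$ the \emph{models}. We place the square on the lower diagonal, so that $K_1^-=K_1$.

\begin{lemma}\label{lem:models}
Every model is torsion and indecomposable. The square and every zigzag occur as $L^-$ for some model $L$.
\end{lemma}

\begin{proof}
Each generator of a model meets exactly one horizontal and one vertical arrow, so the models are torsion. An endomorphism of $K_1$ is determined by the image of $a$, which lies in the span of $a$ and $e$. The endomorphism ring is thus the local ring $\F[t]/(t^2)$, and $K_1$ is indecomposable. For any other model $L$, both $L^+$ and $L^-$ are zigzags and so are indecomposable. A nontrivial splitting of $L$ would therefore have a zigzag as a summand, which is impossible since $L$ is torsion.

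We have $L_{l,m}^-=Z_{l,m}$. The condition $l'\le m'$ fails only when $l$ and $m$ are even and $m-l\le2$. The two zigzags so excluded are $Z_{0,0}\cong Z_{1,1}=L_{1,1}^-$ and $Z_{0,2}=K_0^-$.
\end{proof}

\subsection{Complexes of width \texorpdfstring{$1$}{1}}

\begin{proposition}\label{prop:thin}
An indecomposable complex $C$ of width $1$ is a square or a zigzag.
\end{proposition}

\begin{proof}
Let $W$ be the $\F$-span of the generators, graded by $\frac12(\gr_U-\gr_V)$. Then $\partial=Uu+Vv$ for linear maps $u,v\colon W\to W$ of degrees $1$ and $-1$, with $u^2=v^2=0$ and $uv=vu$. Splittings of $C$ correspond to graded splittings of $W$ that are invariant under $u$ and $v$.

Suppose that $uva\ne0$ for some homogeneous $a$. Then $a,ua,va,uva$ are independent and span a square. Choose a homogeneous functional $\lambda$ with $\lambda(uva)=1$ and $\lambda(a)=0$. The map
\[
w\longmapsto\lambda(uvw)\,a+\lambda(vw)\,ua+\lambda(uw)\,va+\lambda(w)\,uva
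\]
commutes with $u$ and $v$ and is a projection onto this square. Hence $C$ is a square.

Now suppose that $uv=0$. Then $u$ and $v$ vanish on $W'=uW+vW$. If $W''$ is a graded complement of $W'$, the maps $u\colon W''_i\to W'_{i+1}$ and $v\colon W''_i\to W'_{i-1}$ form representations of two quivers of type $A$, one for each parity of $i$. By Gabriel's theorem \cite{Gab}, an indecomposable representation of such a quiver consists of copies of $\F$ along an interval, joined by identity maps. Hence $C$ is a zigzag.
\end{proof}

\subsection{Complexes of width \texorpdfstring{$2$}{2}}
We treat the torsion summands first and the knot-like summand second.

\begin{proposition}\label{prop:torsion}
An indecomposable torsion complex $C$ of width at most $2$ is a model.
\end{proposition}

\begin{proof}
Choose the two diagonals so that $C^-\ne0$. We first note that if $P$ and $Q$ lie on these diagonals and $P$ is torsion, then every chain map $\varphi\colon P\to Q^-$ lifts to $Q$. Indeed, write $Q=Q^-\oplus Q^+$ as a module, and let $f\colon Q^-\to Q^+$ be the corresponding component of the differential. It is a chain map of bidegree $(-1,-1)$. By Corollary~\ref{cor:null}, $f\varphi=\partial h+h\partial$ for some $h\colon P\to Q^+$. This says exactly that $(\varphi,h)\colon P\to Q$ is a chain map.

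By Proposition~\ref{prop:thin} and Lemma~\ref{lem:models}, there is a model $L$ such that $L^-$ is a summand of $C^-$. Since $L$ and $C$ are both torsion, the composites
\[
L\to L^-\hookrightarrow C^-\qquad\text{and}\qquad C\to C^-\twoheadrightarrow L^-
\]
lift to chain maps $\alpha\colon L\to C$ and $\beta\colon C\to L$. The endomorphism $\beta\alpha$ induces the identity on $L^-$, so it is not nilpotent. As $L$ is indecomposable, $\beta\alpha$ is invertible. Thus $L$ is a summand of $C$, and $C\cong L$.
\end{proof}

\begin{proposition}\label{prop:knotlike}
If $C$ is an indecomposable knot-like complex of width at most $2$, then $C/UV$ is a standard complex.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:standard}, $C/UV$ is the sum of a standard complex and a torsion complex. Lift bases of these two summands to a basis of $C$. Let $T$ be the submodule spanned by the generators of the torsion summand. Let $A$ and $B$ be spanned by the remaining generators on the lower and the upper diagonal, respectively.

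All arrows between $T$ and $A\oplus B$ are diagonal. By Observation~\ref{obs:diagonals}, the differential on $C=A\oplus T\oplus B$ therefore has the form
\[
\partial=\begin{pmatrix}\partial_A&0&0\\ f&\partial_T&0\\ *&g&\partial_B\end{pmatrix}.
\]
So $A$, $T$ and $B$ are complexes, $T$ is torsion, and $f\colon A\to T$ and $g\colon T\to B$ are chain maps of bidegree $(-1,-1)$. Corollary~\ref{cor:null} applies to both maps and gives
\[
f=\partial_Th+h\partial_A,\qquad g=\partial_Bh'+h'\partial_T .
\]
These equations say that
\[
T\to C,\quad t\mapsto(0,t,h't),\qquad\text{and}\qquad C\to T,\quad(a,t,b)\mapsto ha+t,
\]
are chain maps. Their composite is the identity of $T$, so $T$ is a summand of $C$. Since $C$ is indecomposable and not torsion, $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split a minimal model of $\CFK_{\F[U,V]}(K)$ into indecomposable summands. All of them have width at most $2$, one is knot-like, and the others are torsion. Propositions~\ref{prop:torsion} and~\ref{prop:knotlike} identify them.

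Uniqueness follows from Krull--Schmidt once we know that the summands in any decomposition as in the theorem are indecomposable. For the models this is Lemma~\ref{lem:models}. Suppose that $X/UV$ is standard and that $X=X_1\oplus X_2$, with $X_1$ knot-like and $X_2$ torsion. By Theorem~\ref{thm:standard}, $X_1/UV$ has a standard summand with the same sequence as $X/UV$. Comparing ranks gives $X_2=0$.
\end{proof}

\begin{remark}
The argument applies to every knot-like complex of width at most $2$, whether or not it is symmetric or comes from a knot. On three diagonals the hypothesis of Corollary~\ref{cor:null} can fail, since a torsion summand over $\cR$ may have generators above the target of a diagonal arrow that leaves it. See \cite[Section 4]{Pop} for examples of width $3$.
\end{remark}

\section{Existence of the standard summand}\label{sec:standard}

It remains to prove Theorem~\ref{thm:standard}. In this section complexes are over $\cR$ and have any width. Order the integers by
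\[
1\prec2\prec3\prec\dots\prec0\prec\dots\prec-3\prec-2\prec-1 .
\]
Choose a simplified basis of $C/V$. For each pair $\partial y=U^kz$, give $z$ the label $k$ and $y$ the label $-k$, and let $\sigma$ exchange $y$ and $z$. Give the unpaired cycles the label $0$. Let $F_{\preceq a}$ and $F_{\prec a}$ be the subspaces of $\widehat C$ spanned by the basis elements with label $\preceq a$ and $\prec a$, and put $F_a=F_{\preceq a}/F_{\prec a}$. For $a\ne0$ we obtain a homogeneous isomorphism $\sigma\colon F_a\to F_{-a}$, which changes the parity of $\gr_U$.

This \emph{horizontal filtration} does not depend on the basis. Indeed, for $k>0$, the spaces $F_{\preceq k}$, $F_{\preceq0}$ and $F_{\preceq-k}$ are the images in $\widehat C$ of
\[
\{z: U^kz\in\im\partial\},\qquad\ker\partial,\qquad\{y: U^k\text{ divides }\partial y\},
\]
computed in $C/V$, and $\sigma\colon F_{-k}\to F_k$ is induced by $U^{-k}\partial$. The \emph{vertical filtration} is defined in the same way from $C/U$.

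\begin{lemma}\label{lem:lift}
A graded linear map $\varphi\colon\widehat C\to\widehat{C'}$ that preserves both filtrations and commutes with the maps $\sigma$ is induced by a chain map $C\to C'$.
\end{lemma}

\begin{proof}
A chain map over $\cR$ is the same as a pair of chain maps $C/V\to C'/V$ and $C/U\to C'/U$ that agree on $\widehat C$. By symmetry it suffices to construct the first. Use simplified bases to regard $\widehat C$ and $\widehat{C'}$ as subspaces of $C/V$ and $C'/V$.

If $w$ is unpaired, then $\varphi(w)\in F_{\preceq0}$ is a cycle, and we send $w$ to it. If $\partial y=U^kz$, then
\[
\varphi(z)=\sum_{1\le j\le k}z_j,\qquad\varphi(y)=c+\sum_{j\ge k}y_j,
\]
where $z_j$ and $y_j$ are the components with labels $j$ and $-j$, the element $c$ is a cycle, and $\sigma y_k=z_k$. The assignment
\[
y\mapsto\varphi(y)+\sum_{j<k}U^{k-j}\sigma z_j,\qquad z\mapsto\varphi(z)+\sum_{j>k}U^{j-k}\sigma y_j
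\]
preserves gradings and commutes with $\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Write $F^i$ for the horizontal filtration if $i$ is odd and for the vertical one if $i$ is even.

\emph{The sequence.} We construct labels $a_i$ and graded subspaces
\begin{equation}\label{eq:between}
F^i_{\prec-a_i}\subset Y_i'\subset Y_i\subset F^i_{\preceq-a_i},\qquad\dim Y_i/Y_i'=1 .
\end{equation}
Since $C$ is knot-like, we can start with $a_0=0$, $Y_0'=F^0_{\prec0}$ and $Y_0=F^0_{\preceq0}$. Given $Y'_{i-1}\subset Y_{i-1}$, let $a_i$ be the first label for which $Y_{i-1}\cap F^i_{\preceq a_i}\not\subset Y'_{i-1}$. By minimality $Y_{i-1}\cap F^i_{\prec a_i}\subset Y'_{i-1}$, and so
\begin{equation}\label{eq:survives}
Y_{i-1}\cap F^i_{\preceq a_i}\not\subset Y'_{i-1}+F^i_{\prec a_i}.
\end{equation}
If $a_i=0$, stop. Otherwise, for a subspace $Y$, define $\Phi_i(Y)$ by taking the image of $Y\cap F^i_{\preceq a_i}$ in $F^i_{a_i}$, applying $\sigma$, and taking the preimage in $F^i_{\preceq-a_i}$. Put $Y_i=\Phi_i(Y_{i-1})$ and $Y_i'=\Phi_i(Y'_{i-1})$. By \eqref{eq:survives}, $\sigma$ identifies the line $Y_{i-1}/Y'_{i-1}$ with $Y_i/Y'_i$. So \eqref{eq:between} holds, and the parity of $\gr_U$ on these lines alternates.

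We claim that for $i<j$ of the same parity,
\begin{equation}\label{eq:ordered}
Y_i\subset Y_j'\qquad\text{or}\qquad Y_j\subset Y_i'.
\end{equation}
If $a_i\ne a_j$, which includes the case $i=0$, this follows from \eqref{eq:between}. If $a_i=a_j$, then $\Phi_i=\Phi_j$ preserves inclusions, and the claim follows by induction from the pair $i-1,j-1$.

By \eqref{eq:ordered} there are at most $\dim\widehat C$ indices of each parity, so the construction stops with some $a_{N+1}=0$. By \eqref{eq:survives}, the line $Y_N/Y_N'$ has the same bigrading as the line $F^{N+1}_0$. If $N$ were odd, the latter would be $Y_0/Y_0'$, contrary to the alternation of parity. Hence $N$ is even.

\emph{The splitting.} For $i=N,\dots,0$ we choose homogeneous vectors $e_i\in\widehat C$ and homogeneous functionals $\lambda_i$ on $\widehat C$ with
\[
e_i\in Y_i\cap F^{i+1}_{\preceq a_{i+1}},\qquad\lambda_i\bigl(Y_i'+F^{i+1}_{\prec a_{i+1}}\bigr)=0,\qquad\lambda_i(e_i)=1 .
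\]
For $i=N$ this is possible by \eqref{eq:survives}. Suppose $e_i$ and $\lambda_i$ have been chosen. By the definition of $Y_i$, there is $e_{i-1}\in Y_{i-1}\cap F^i_{\preceq a_i}$ with $\sigma[e_{i-1}]=[e_i]$. By \eqref{eq:between}, $\lambda_i$ descends to $F^i_{-a_i}$, so $\lambda_i\sigma$ defines a functional on $F^i_{\preceq a_i}$. It vanishes on $F^i_{\prec a_i}$ and on $Y'_{i-1}\cap F^i_{\preceq a_i}$. Let $\lambda_{i-1}$ be a homogeneous extension of it to $\widehat C$ that vanishes on $Y'_{i-1}$.

Let $X=C(a_1,\dots,a_N)$, graded so that $\gr(x_i)=\gr(e_i)$. The generator $x_i$ has label $-a_i$ in the filtration $F^i$ and label $a_{i+1}$ in $F^{i+1}$. By our choices and \eqref{eq:between}, the maps
\[
\widehat X\to\widehat C,\quad x_i\mapsto e_i,\qquad\text{and}\qquad\widehat C\to\widehat X,\quad w\mapsto\sum_i\lambda_i(w)x_i,
\]
preserve both filtrations and commute with $\sigma$. By Lemma~\ref{lem:lift} they come from chain maps $X\to C\to X$.

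The composite acts on $\widehat X$ by the matrix $(\lambda_j(e_i))$, whose diagonal entries are $1$. An entry vanishes if $i$ and $j$ have opposite parity, by the grading, and it also vanishes if $Y_i\subset Y_j'$. By \eqref{eq:ordered}, the matrix is triangular after reordering the indices, so the composite is an isomorphism. Hence $C\cong X\oplus T$. The summand $X$ accounts for the whole rank of $H_*(C/V)$ and of $H_*(C/U)$, so $T$ is torsion.

\emph{Uniqueness.} The sequence $(a_i)$ was defined from the filtrations and the maps $\sigma$ alone. Suppose that $C=C(b_1,\dots,b_{2n})\oplus T$ with $T$ torsion, and put $b_{2n+1}=0$. The filtrations and the maps $\sigma$ respect this splitting. By induction on $i$, the space $Y_i'$ is the sum of a subspace of $\widehat T$ and the span of some of the generators $x_j$, and $Y_i=Y_i'\oplus\F x_i$. Consequently $a_{i+1}$ is the label of $x_i$ in $F^{i+1}$, which is $b_{i+1}$.
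\end{proof}

\end{document}
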